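\documentclass[a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\q}{\mathfrak q}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bU}{\mathbf U}
\newcommand{\sd}{\mathsf d}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Colliding Aharonov--Bohm solenoids]{Colliding Aharonov--Bohm solenoids in any dimension: complete expansions of the eigenvalues}
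\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study magnetic Schr\"odinger operators in dimension $N\ge2$ whose Aharonov--Bohm solenoids collapse onto a submanifold of codimension two. For arbitrary circulations and multiplicities, the leading part of the eigenvalue variation is an integral, over that submanifold, of a Hermitian form attached to the cross-sections. When the solenoids form a smooth braid with non-integer total circulation, every eigenvalue has an asymptotic expansion to all orders in pure powers of the collision parameter. For integer total circulation we obtain an expansion in inverse powers of its logarithm. In every dimension $N\ge3$ the power expansion can diverge, even for analytic data.
\end{abstract}

\maketitle

{\footnotesize\noindent{\bf Keywords.} Aharonov--Bohm operators, colliding solenoids, asymptotics of eigenvalues, matched expansions.}

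\section{Introduction}

The starting point of this paper is a theorem of Felli, Noris and Siclari \cite[Theorem 2.5]{FNS}. In a bounded planar domain they consider the potential $\sum_{j=1}^k\rho^j\,d\arg(z-\e a^j)$, whose poles approach the origin along distinct lines, and assume that $\rho=\sum_j\rho^j\notin\Z$. If a limit eigenvalue is simple and its eigenfunction vanishes to order $\nu$ at the origin, they prove that
\begin{equation}\label{FNS}
\la_{\e,n}-\la_{0,n}=C\e^{2\nu}+o(\e^{2\nu}),
\end{equation}
where $C$ comes from a minimum problem in a cracked plane. Planar poles describe straight parallel solenoids. Here the solenoids may be curved, knotted and braided, the dimension is arbitrary, and \eqref{FNS} becomes the first term of a complete expansion.

In the plane, continuity of the eigenvalues with respect to the poles was proved in \cite{BNNT,Le}. One moving pole is studied in \cite{AF,AF2} for half-integer circulation, with double eigenvalues treated in \cite{AF2}, and in \cite{AFNN} for other circulations. Collisions of half-integer poles are analysed in \cite{AFHL,AFL,FNOS}. The low energy resolvent of planar multipole operators has expansions with exponents similar to ours \cite{CDY}.

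In higher dimension, there are results on Dirac operators with magnetic links \cite{PSS}, on deformations of the branch locus of two-valued harmonic functions \cite{Do}, and on regularity for magnetic operators singular along submanifolds \cite{SV}. The removal of a thin tube is a classical problem, see \cite{CF,MNP}. We know of no earlier eigenvalue asymptotics for colliding solenoids when $N\ge3$.

Let $X$ be a smooth Riemannian manifold of dimension $N\ge2$ and $\Omega\subset X$ a connected, relatively compact open set. The collision takes place along a compact connected submanifold $\Sigma\subset\Omega$ without boundary, of codimension two and with trivial normal bundle. A point in $\R^2$ and a knot in $\R^3$ are examples. An orthonormal normal frame and the exponential map give coordinates $(y,z)\in\Sigma\times\C$, $z=re^{i\theta}$, near $\Sigma$. We put $T_\delta=\{r<\delta\}$ and fix $R>0$ so that these coordinates are defined near $\overline{T_{2R}}\subset\Omega$. Let $V\in C^\infty(X,\R)$, and let $A_0$ be a smooth real one-form on $X\setminus\Sigma$ such that
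\[
A_0=\rho\,d\theta+B\quad\text{near }\overline{T_{2R}},\qquad \rho\in\R,\quad B\text{ smooth across }\Sigma .
\]

Write $D_L=\{\zeta\in\C:|\zeta|<L\}$. A \emph{configuration} is a pair $(S,\cA)$, where $S\subset\Sigma\times D_1$ is compact with finite fibres $S_y$, and $\cA$ is a smooth closed real one-form on $(\Sigma\times\C)\setminus S$ equal to $\rho\,d\theta$ for $|\zeta|\ge1$. The points $a^j$ of $S_y$ are the \emph{poles}. Their circulations $\rho^j=\frac1{2\pi}\oint_{a^j}\cA$ add up to $\rho$. We consider configurations $(S_\e,\cA_\e)$ and $(S,\cA)$ such that:
\begin{enumerate}
\item[(A1)] every neighbourhood of $S$ contains $S_\e$ for small $\e$, and $\cA_\e\to\cA$ locally uniformly off $S$;
\item[(A2)] every $S_y$ contains a pole of non-integer circulation (this is automatic if $\rho\notin\Z$).
\end{enumerate}
The solenoids are $\Sigma_\e=\{(y,\e\zeta):(y,\zeta)\in S_\e\}$. Their potential $A_\e$ equals $A_0$ outside $T_\e$, and in $T_{2R}$ it is $B$ plus the pull-back of $\cA_\e$ by $\zeta=z/\e$. With $\Sigma_0=\Sigma$, we study for $\e\geq0$ the problem
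\begin{equation}\label{prob}
(i\nabla+A_\e)^2u+Vu=\la u\quad\text{in }\Omega\setminus\Sigma_\e,\qquad u=0\quad\text{on }\partial\Omega .
\end{equation}

We speak of a \emph{smooth braid} in the following case. The configuration $(S_\e,\cA_\e)=(S,\cA)$ does not depend on $\e$, the set $S$ is locally the union of $k$ disjoint smooth graphs $\zeta=a^j(y)$, the numbers $\rho^j\notin\Z$ are constant on the components of $S$, and
\[
\cA=\sum_j\rho^j\,d\arg(\zeta-a^j(y))-d\Big[(1-\chi(\zeta))\sum_j\rho^j\operatorname{Arg}\big(1-a^j(y)/\zeta\big)\Big].
\]
Here $\chi\in C_c^\infty(D_1)$ equals $1$ on a disc centred at $0$ that contains all poles. For $\Sigma=\{0\}\subset\R^2$, $A_0=\rho\,d\theta$ and $V=0$, this is the problem of \cite{FNS} up to a gauge transformation. Assumption (A1) is more general: it allows solenoids that cross, or that merge with each other at a faster rate.

Theorem \ref{T1} extends \eqref{FNS} to all of these problems and to all multiplicities. Theorem \ref{T2} gives the expansion to all orders for smooth braids. When $N\ge3$, the amplitudes exchanged between the scales $r\sim\e$ and $r\sim1$ are functions on $\Sigma$ instead of numbers, and each exchange loses derivatives. Theorem \ref{T3} shows that this loss can make the series diverge.

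Several of our tools are borrowed. The proof of Theorem \ref{T1} adapts the corrector method of \cite{AFHL,FNOS,FNS}; the use of several scales for a multiple eigenvalue is in the spirit of \cite{ALM}. Theorem \ref{T2} uses matched expansions \cite{Il,MNP} and the regularity theory of \cite{Ko,Maz}, of which we prove the cases needed. The mechanism that excludes logarithms is known for half-integer exponents \cite{CDD,Do}. The computation on a single cross-section rests on the factorization of Aharonov and Casher \cite{AC}.

Section \ref{s2} contains the statements, and Section \ref{s3} the basic inequalities and the behaviour of the limit eigenfunctions. The cross-sectional form is studied in Section \ref{s4}. Theorem \ref{T1} is proved in Section \ref{s5}, and the remaining results in Section \ref{s6}.

\section{Statement of the main results}\label{s2}

Put $\nabla_A=d-iA$, and let $\cH_\e$ be the completion of $C_c^\infty(\Omega\setminus\Sigma_\e,\C)$ for the norm
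\[
\|u\|_\e^2=\int_\Omega\big(|\nabla_{A_\e}u|^2+|u|^2\big).
\]
Let $H_\e$ be the Friedrichs operator of \eqref{prob}, also regarded as a map $\cH_\e\to\cH_\e^*$. Its eigenvalues $\la_{\e,1}\le\la_{\e,2}\le\cdots$ converge to those of $H_0$ (Lemma \ref{conv}). Fix an eigenvalue $\la_0=\la_{0,n_0}=\dots=\la_{0,n_0+m-1}$ of multiplicity $m$, with eigenspace $E$, and set
\[
\mu_i(\e)=\la_{\e,n_0+i-1}-\la_0,\qquad i=1,\dots,m.
\]

We write $u=O_*(r^\gamma)$ if the bound $u=O(r^\gamma)$ holds also for all iterated derivatives by $r\partial_r$, $\partial_\theta$ and $\partial_y$. With $\N=\{0,1,\dots\}$, the \emph{monomials} are
\[
Z_{p,q}=e^{i\rho\theta}z^p\bar z^q=r^{p+q}e^{i(p-q+\rho)\theta},\qquad
(p,q)\in\big((\Z-\rho)\times\N\big)\cup\big(\N\times(\Z+\rho)\big).
\]
The degree of $Z_{p,q}$ is $p+q$, and we call it \emph{harmonic} if $pq=0$. By Proposition \ref{eig}, each $u\in E\setminus\{0\}$ has a finite \emph{vanishing order} $\nu\ge0$: for some $\delta>0$,
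\begin{equation}\label{lead}
u=h+O_*(r^{\nu+\delta}),
\end{equation}
where $h\not\equiv0$ is a combination of harmonic monomials of degree $\nu$ with coefficients in $C^\infty(\Sigma)$. The value $\nu=0$ occurs only if $\rho\in\Z$. If $2\rho\notin\Z$, then $h$ contains a single monomial.

Denote by $\nabla'$ and $\nabla'_\e$ the $\zeta$-components of $d-i\cA$ and $d-i\cA_\e$. Let $\Delta_\cA=\nabla'\cdot\nabla'$, and write $\Delta_\rho$ for this operator when the potential is $\rho\,d\theta$. Let
\[
\cD_y=\{W\in H^1_{\rm loc}(\C\setminus S_y):\nabla'W\in L^2(\C)\},
\]
with the norm $\|\nabla'W\|_{L^2}$. Fix a real radial function $\eta\in C_c^\infty(D_2)$ equal to $1$ on $D_1$, and put $\eta_\delta(z)=\eta(z/\delta)$. For a combination $h$ of harmonic monomials of positive degree, let $F_h=\Delta_\rho((1-\eta)h)$. Let $W_h\in\cD_y$ be the weak solution of $-\Delta_\cA W_h=F_h$, and define
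\begin{equation}\label{defQ}
U_h=(1-\eta)h+W_h,\qquad Q_y(h,h')=-\int_\C U_h\overline{F_{h'}} .
\end{equation}
The form $Q_y$ is Hermitian and does not depend on $\eta$. Finally, $\hat u(y,\zeta)=u(y,\e\zeta)$ denotes the rescaling of a function $u$.

\begin{theorem}\label{T1}
Assume {\rm(A1)} and {\rm(A2)}. Let $u^1,\dots,u^m$ be an orthonormal basis of $E$, with $\nu_i$ and $h^i$ as in \eqref{lead}. Put $\tau_i=\e^{\nu_i}$ if $\nu_i>0$ and $\tau_i=|\log\e|^{-1/2}$ if $\nu_i=0$, and let
\[
\cQ_{ij}=\begin{cases}
\int_\Sigma Q_y(h^i,h^j)\,dy,&\nu_i,\nu_j>0,\\
2\pi\int_\Sigma h^i\overline{h^j}\,dy,&\nu_i=\nu_j=0,\\
0,&\text{otherwise}.
\end{cases}
\]
There are Hermitian matrices $\cQ(\e)\to\cQ$ such that $\mu_l(\e)$ is $1+o(1)$ times the $l$-th smallest eigenvalue of $\big(\tau_i\tau_j\cQ_{ij}(\e)\big)_{i,j}$.

In particular, if $\la_0$ is simple and $\nu>0$, then
\begin{equation}\label{simple}
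\la_{\e,n_0}-\la_0=\e^{2\nu}\int_\Sigma Q_y(h,h)\,dy+o(\e^{2\nu}).
\end{equation}
In this case the normalized eigenfunctions $u_\e$ can be chosen so that $\e^{-\nu}\hat u_\e\to U_h$ and $\e^{-\nu}\nabla'_\e\hat u_\e\to\nabla'U_h$ in $L^2(\Sigma\times D_L)$ for every $L$.
\end{theorem}

When $\Sigma$ is a point, the integral in \eqref{simple} is an evaluation, and we recover \eqref{FNS}. Below, $\sim$ denotes an asymptotic expansion to all orders.

\begin{theorem}\label{T2}
Let the solenoids form a smooth braid.
\begin{enumerate}
\item[(i)] If $\rho\notin\Z$, then for each $i$ there are real numbers $c_s$ such that
\[
\mu_i(\e)\sim\sum_sc_s\e^s\quad\text{as }\e\to0^+ .
\]
The exponents are positive, lie in $\Z+2\rho\Z$, and only finitely many lie below any given bound. If $\la_0$ is simple, they are at least $2\nu$ and belong to
\[
\cJ=\N+2\nu_*\N+2(1-\nu_*)\N,\qquad \nu_*=\dist(\rho,\Z).
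\]
\item[(ii)] If $\rho\in\Z$ and $\nu$ is the least vanishing order in $E\setminus\{0\}$, then for each $i$ there are real numbers $c_j$ such that
\[
\e^{-2\nu}\mu_i(\e)\sim\sum_{j\ge0}c_j|\log\e|^{-j}\quad\text{as }\e\to0^+ .
\]
\end{enumerate}
\end{theorem}

Thus, under the assumption $\rho\notin\Z$ of \cite{FNS}, every eigenvalue variation is either $O(\e^\infty)$ or equivalent to $c\,\e^s$ with $c\ne0$. The coefficients are produced by the recursion of Section \ref{s62}. To decide when \eqref{simple} is sharp, we use the following formula for the integrand.

\begin{proposition}\label{P}
Fix $y\in\Sigma$ and a positive $\nu\in\Z-\rho$. Let $\alpha_j\in[0,1)$ be the fractional part of $-\rho^j$ and $\sigma=\sum_j\alpha_j$. Define $g_i$ by $\prod_j(1-a^jx)^{-\alpha_j}=\sum_ig_ix^i$, with $g_i=0$ for $i<0$. Then
\[
Q_y(Z_{\nu,0},Z_{\nu,0})=4\pi^2\max_{\pi_*}
\frac{\big|\sum_l\pi_l\,g_{\nu-\sigma+l+1}\big|^2}{\int_\C|\pi_*(\zeta)|^2\prod_j|\zeta-a^j|^{-2\alpha_j}},
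\]
where $\pi_*(\zeta)=\sum_l\pi_l\zeta^l$ ranges over the nonzero polynomials of degree less than $\sigma-1$. The value is $0$ if $\sigma\le1$, and it is positive if $\nu<\sigma$. For $\nu\in\Z+\rho$, the same formula gives $Q_y(Z_{0,\nu},Z_{0,\nu})$, with $\alpha_j$ the fractional part of $\rho^j$.
\end{proposition}

Hence the coefficient in \eqref{simple} is nonnegative in every dimension when $2\rho\notin\Z$. For an eigenfunction of the least possible vanishing order, the circulations alone decide whether it is zero.

\begin{corollary}\label{C}
Consider a smooth braid with $2\rho\notin\Z$ and a simple eigenvalue with $\nu=\nu_*$. After a complex conjugation we may assume $\nu\in\Z-\rho$, so that the normalized eigenfunction is $\beta Z_{\nu,0}+\beta'Z_{0,1-\nu}+O_*(r^{1+\nu})$.
\begin{enumerate}
\item[(i)] If $\sigma>1$, then $\e^{-2\nu}(\la_{\e,n_0}-\la_0)$ has a positive limit.
\item[(ii)] If $\sigma<1$, then
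\[
\la_{\e,n_0}-\la_0=8\pi(1-\nu)\,\e\operatorname{Re}\int_\Sigma\beta\,\overline{\beta'}\sum_j\alpha_ja^j\,dy+o(\e).
\]
\end{enumerate}
\end{corollary}

\begin{theorem}\label{T3}
For every $N\ge3$ there is a real-analytic braid of two solenoids in $D_{10}\times(\R/2\pi\Z)^{N-2}$, with flat metric, $V=B=0$ and $\rho\notin\Z$, and a simple eigenvalue whose series in Theorem \ref{T2}{\rm(i)} diverges for every $\e>0$.
\end{theorem}

\begin{remark}
Expansions to all orders are proved only for smooth braids. If $\rho\in\Z$ and all the coefficients $c_j$ of a branch vanish, Theorem \ref{T2}(ii) does not determine the exact order of that branch.
\end{remark}

\section{Preliminaries}\label{s3}

\subsection{Hardy type inequalities and spectral convergence}

On a circle of radius $t$ along which a potential has circulation $\alpha$, the tangential covariant derivative has $L^2$ norm at least $t^{-1}\dist(\alpha,\Z)$ times that of the function \cite{LW}.

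Given $y_0$, take a small annulus around the pole provided by (A2). For $y$ near $y_0$ and small $\e$, it avoids $S$ and $S_\e$, and the circulation along its circles stays away from $\Z$. So the $L^2$ norm on the annulus is controlled by the energy. The diamagnetic inequality, the Poincar\'e inequality for $|W|$ and the compactness of $\Sigma$ then give, for $L\ge2$,
\begin{equation}\label{H}
\int_{D_L}|W|^2\le C_L\int_{D_L}|\nabla'W|^2,\qquad
\int_{D_L}|W|^2\le C_L\int_{D_L}|\nabla_\e'W|^2,
\end{equation}
uniformly in $y$ and in small $\e$. Consequently, for $\varphi\in\cH_\e$,
\begin{equation}\label{H2}
\|\nabla'_\e\hat\varphi\|_{L^2(\Sigma\times D_{R/\e})}\le C\|\varphi\|_\e,\qquad
\|\hat\varphi\|_{L^2(\Sigma\times D_L)}\le C_L\|\varphi\|_\e .
\end{equation}
The scalar Hardy inequalities in the plane, applied to the modulus, give for every $\delta>0$
\begin{equation}\label{H3}
\|r^{\delta-1}\varphi\|_{L^2(T_{2R})}\le C_\delta\|\varphi\|_\e,\qquad
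\int_{|\zeta|>1}\frac{|W|^2}{|\zeta|^{2+2\delta}}\le C_\delta\int_\C|\nabla'W|^2 .
\end{equation}
The first of these holds also for $\e=0$. For a smooth braid put $\sd=\min\{1,\dist(\zeta,S_y)\}$. Using circles around each pole, we get
\begin{equation}\label{H4}
\int_{D_2}\sd^{-2}|W|^2\le C\int_{D_2}|\nabla'W|^2 .
\end{equation}

By \eqref{H}, $\cD_y$ is a Hilbert space, and so is
\[
\cD=\{W\in L^2_{\rm loc}((\Sigma\times\C)\setminus S):\nabla'W\in L^2(\Sigma\times\C)\}.
\]
The space $C_c^\infty(\C\setminus S_y)$ is dense in $\cD_y$: first truncate the modulus, then use logarithmic cut-offs at the poles and at infinity. It follows that $C_c^\infty((\Sigma\times\C)\setminus S)$ is dense in $\cD$. Indeed, let $W$ be orthogonal to it. Testing with a countable dense family multiplied by functions of $y$, we find $W(y,\cdot)\perp C_c^\infty(\C\setminus S_y)$ for almost every $y$. The same argument shows that the solution in $\cD$ of $-\Delta_\cA W=F_h$ has the functions $W_h$ of \eqref{defQ} as its fibres.

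\begin{lemma}\label{conv}
The spectrum of $H_\e$ is discrete, and $\la_{\e,n}\to\la_{0,n}$ for every $n$.
\end{lemma}

\begin{proof}
Consider a sequence bounded in $\cH_\e$, with $\e$ either fixed or tending to $0$. The moduli are bounded in $H_0^1(\Omega)$, so no $L^2$ mass concentrates near the null set $\Sigma_\e$, respectively $\Sigma$. Away from that set the sequence is bounded in $H^1$. It is therefore precompact in $L^2(\Omega)$, and this proves discreteness.

If $\e\to0$, any limit has finite $A_0$-energy, not larger than the lower limit of the energies. It belongs to $\cH_0$, by truncation and logarithmic cut-offs at $\Sigma$. Conversely, a function in $C_c^\infty(\Omega\setminus\Sigma)$ lies in $\cH_\e$, with unchanged energy, for small $\e$. The min-max principle concludes the proof.
\end{proof}

Let $\q_\e$ be the sesquilinear form of $H_\e-\la_0$, let $\|\cdot\|_*$ be the norm of $\cH_\e^*$, and let $\Pi_\e$ be the spectral projection for the $m$ eigenvalues that tend to $\la_0$. The rest of the spectrum stays away from $\la_0$. Hence the spectral theorem gives, for $w,w'\in\cH_\e$,
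\begin{equation}\label{proj}
\begin{gathered}
\|w-\Pi_\e w\|_\e\le C\|(H_\e-\la_0)w\|_*,\\
|\q_\e(w,w')-\q_\e(\Pi_\e w,\Pi_\e w')|\le C\|(H_\e-\la_0)w\|_*\|(H_\e-\la_0)w'\|_* .
\end{gathered}
\end{equation}

\subsection{The limit eigenfunctions near $\Sigma$}

In the tube, $H_\e$ is obtained from the smooth operator $P=(i\nabla+B)^2+V$ by replacing the coordinate derivatives with the covariant derivatives of the closed form $A_\e-B$. These commute with each other, and we keep the same symbols for them. Along $\Sigma$ the metric is the sum of $|dz|^2$ and the metric of $\Sigma$. Taylor's formula therefore gives
\begin{equation}\label{Taylor}
P=-\Delta_z+\sum_{1\le j<J}P_j+R_J\qquad(J\ge1).
\end{equation}
Here $P_j$ is a sum of terms $c(y)z^\alpha\partial_z^\beta\partial_y^\gamma$, in real multi-index notation, with $|\alpha|-|\beta|=j-2$ and $|\beta|+|\gamma|\le2$. The remainder $R_J$ is a sum of terms $c(y,z)\partial_z^\beta\partial_y^\gamma$ with $|\beta|+|\gamma|\le2$ and smooth $c=O(r^{J-2+|\beta|})$.

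Suppose $\rho\notin\Z$. A function \emph{has an expansion at $\Sigma$} if there is a series $\sum c_{p,q}(y)Z_{p,q}$, with smooth coefficients and finitely many terms of degree less than any $\gamma$, such that subtracting these terms leaves $O_*(r^\gamma)$. Expansions at $\zeta=\infty$ are defined in the same way, with decreasing degrees.

The span of the monomials is stable under $z,\bar z,\partial_z,\partial_{\bar z}$, and $P_j$ raises degrees by $j-2$. Moreover
\begin{equation}\label{mono}
\Delta_\rho Z_{p+1,q+1}=4(p+1)(q+1)Z_{p,q},\qquad (p+1)(q+1)\ne0 ,
\end{equation}
and every non-harmonic monomial is some $Z_{p+1,q+1}$. This is the reason why no logarithms appear.

\begin{lemma}\label{K}
Let $\alpha\in\R$ and $\gamma<\gamma'$, with $\gamma'\notin\Z\pm\alpha$. Suppose that $u=O_*(r^\gamma)$ and $r^2\Delta_\alpha u=O_*(r^{\gamma'})$ as $r\to0$. Then, up to $O_*(r^{\gamma'})$, $u$ is a finite sum of terms $c(y)r^{\pm|l-\alpha|}e^{il\theta}$ with degree in $[\gamma,\gamma')$ and smooth $c$. If $\alpha\in\Z$, a term $c(y)e^{i\alpha\theta}\log r$ may also occur. The corresponding statement holds as $r\to\infty$.
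\end{lemma}

\begin{proof}
The $l$-th Fourier coefficient solves $((r\partial_r)^2-|l-\alpha|^2)u_l=f_l$, where $f_l=O_*(r^{\gamma'})$ with constants decreasing rapidly in $l$. Use variation of constants, integrating from $0$ for the exponents $\pm|l-\alpha|$ below $\gamma'$ and from a fixed radius $r_0$ for the others. This gives a particular solution with the same bounds.

The difference is a homogeneous solution whose data at $r_0$ decrease rapidly in $l$. Its terms of degree less than $\gamma$ vanish, and those of degree greater than $\gamma'$ add up to $O_*(r^{\gamma'})$. For $r\to\infty$, replace $r$ with $1/r$.
\end{proof}

\begin{lemma}\label{reg}
Let $u\in\cH_0$ solve $(H_0-\la_0)u=f$ weakly, where $f=O_*(r^{\kappa-2})$ near $\Sigma$ for some $\kappa>0$. Then $u=O_*(r^{-\delta})$ for every $\delta>0$. If $\rho\notin\Z$ and $f$ has an expansion at $\Sigma$, then $u$ has one too, and all its degrees are positive.
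\end{lemma}

\begin{proof}
By \eqref{H3}, $f$ and its $y$-derivatives belong locally to $\cH_0^*$. The singular part $\rho\,d\theta$ of $A_0$ is invariant under translations in $y$. So the difference quotient method shows that all $\partial_y^\gamma u$ belong locally to $\cH_0$, and then $r^{\delta-1}\partial_y^\gamma u\in L^2$.

On balls of radius comparable with $r$, rescaled to unit size, $r^2H_0$ is uniformly elliptic with uniformly smooth coefficients. Interior estimates and induction on $|\gamma|$ give $r^{\delta-1+j}\nabla^j\partial_y^\gamma u\in L^2$ for all $j$ and $\gamma$. The Sobolev embedding in the variables $(y,\log r,\theta)$ yields $u=O_*(r^{-\delta})$.

For the second claim, fix a small $\delta>0$ with $\delta\notin\Z\pm\rho$, and let $\gamma\in\N-\delta$. Suppose that $u$ is a finite sum of monomial terms plus $O_*(r^\gamma)$. By \eqref{Taylor}, $\Delta_\rho u=(R_1-\la_0)u-f$ is such a sum plus $O_*(r^{\gamma-1})$. Remove this sum by \eqref{mono} and apply Lemma \ref{K}: the remainder for $u$ improves to $O_*(r^{\gamma+1})$. By induction $u$ has an expansion. The first claim excludes negative degrees, and no monomial has degree $0$.
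\end{proof}

\begin{proposition}\label{eig}
Every $u\in E\setminus\{0\}$ satisfies \eqref{lead}.
\end{proposition}

\begin{proof}
If $\rho\in\Z$, then $e^{-i\rho\theta}u$ is an eigenfunction of $P$ across $\Sigma$, which has zero capacity. It is smooth, and its Taylor series in $z$ is nonzero by Aronszajn's unique continuation theorem. If $\rho\notin\Z$, then $u$ has an expansion by Lemma \ref{reg}. In both cases \eqref{Taylor} shows that the part of lowest degree is harmonic. It remains to exclude a zero expansion when $\rho\notin\Z$. We use Almgren's frequency function, as \cite{FFT} does for a point singularity.

Suppose that $u=O_*(r^\infty)$. Write $\nabla=\nabla_{A_0}$ and
\[
Y(r)=\int_{\partial T_r}|u|^2,\qquad
I(r)=\int_{T_r}\big(|\nabla u|^2+(V-\la_0)|u|^2\big)=\operatorname{Re}\int_{\partial T_r}\bar u\,\nabla_ru .
\]
The inequality on circles gives $\int_{T_r}|u|^2\le Cr^2\int_{T_r}|\nabla u|^2$ for small $r$. Thus $I(r)$ is comparable with $\int_{T_r}|\nabla u|^2$, and $Y(r)>0$ by unique continuation in $\Omega\setminus\Sigma$.

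The field $r\partial_r$ has divergence $2+O(r)$, and its covariant derivative is an orthogonal projection up to $O(r)$. Since $dA_0=dB$ is bounded, the Rellich identity for this field gives
\[
\int_{\partial T_r}\big(|\nabla u|^2-2|\nabla_ru|^2\big)\ge-C\int_{T_r}\big(|\nabla u|^2+|u|^2\big).
\]
Hence $I'\ge2I^2/Y-C(I+Y)$, while $Y'=2I+(r^{-1}+O(1))Y$. The function $\mathcal N=rI/Y$ then satisfies $\mathcal N'\ge-C(\mathcal N+1)$, so it is bounded as $r\to0$. It follows that $Y'/Y\le C/r$ and $Y\ge cr^C$, a contradiction.
\end{proof}

\section{Properties of $Q_y$}\label{s4}

The function $U_h$ does not depend on $\eta$, because the difference of two choices is a harmonic element of $\cD_y$. We have
\[
Q_y(h,h')=-\int_\C(1-\eta)h\,\overline{F_{h'}}-\int_\C\nabla'W_h\cdot\overline{\nabla'W_{h'}}
=\int_{|\zeta|=2}\big(\overline{h'}\,\partial_rU_h-U_h\,\partial_r\overline{h'}\big).
\]
The last expression is independent of $\eta$. The middle one is Hermitian by Green's formula, since harmonic monomials of positive degree with the same angular dependence coincide.

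If $Z$ is a harmonic monomial of degree $\delta>0$, then $Z^*=r^{-2\delta}Z$ is a harmonic monomial of degree $-\delta$. The boundary integral gives
\begin{equation}\label{coef}
Q_y(h,Z)=-4\pi\delta\cdot\big(\text{coefficient of $Z^*$ in $U_h$ at infinity}\big).
\end{equation}

\begin{proof}[Proof of Proposition \ref{P}]
On the fibre write $\cA=d\Theta$ locally, with $\Theta=\rho\theta$ for $|\zeta|\ge1$, and identify a function $U$ with the multivalued function $e^{-i\Theta}U$. Then $\Delta_\cA$ becomes $4\partial\bar\partial$ and $Z_{\nu,0}$ becomes $\zeta^\nu$.

Let $\mathcal B$ be the space of square integrable antiholomorphic functions with this monodromy. Their conjugates are holomorphic, with monodromy $e^{2\pi i\rho^j}$ at $a^j$. Square integrability at the poles and at infinity shows that these conjugates are exactly the functions
\[
\varphi=\pi_*(\zeta)\prod_j(\zeta-a^j)^{-\alpha_j},\qquad\deg\pi_*<\sigma-1 .
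\]

Let $h=\zeta^\nu$. The function $f_h=\bar\partial((1-\eta)h)$ has compact support, and $\bar\partial U_h=f_h+\bar\partial W_h$ belongs to $\mathcal B$. By the density of $C_c^\infty(\C\setminus S_y)$ in $\cD_y$, we have $\bar\partial W_h\perp\mathcal B$. So $\bar\partial U_h$ is the orthogonal projection $\Pi_{\mathcal B}f_h$. For $h'=\zeta^{\nu'}$ we have $F_{h'}=4\partial f_{h'}$, and an integration by parts gives
\begin{equation}\label{gram}
Q_y(h,h')=4\int_\C\bar\partial U_h\,\overline{f_{h'}}=4\big(\Pi_{\mathcal B}f_h,\Pi_{\mathcal B}f_{h'}\big)_{L^2}.
\end{equation}
By Stokes' theorem,
\begin{equation}\label{res}
(f_h,\bar\varphi)_{L^2}=\frac1{2i}\oint_{|\zeta|=2}\zeta^\nu\varphi\,d\zeta=\pi\sum_l\pi_l\,g_{\nu-\sigma+l+1}.
\end{equation}
This proves the formula. If $\sigma\le1$, then $\mathcal B=\{0\}$. If $\nu<\sigma$, then $\sigma-\nu$ is a positive integer, and $\pi_*=\zeta^{\sigma-\nu-1}$ is admissible and gives the numerator $|g_0|^2=1$. The last claim follows by complex conjugation.
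\end{proof}

\section{The leading term of the eigenvalue variation}\label{s5}

\begin{proof}[Proof of Theorem \ref{T1}]
We construct $w^i\in\cH_\e$ such that
\begin{equation}\label{goal}
w^i\to u^i\text{ in }L^2,\qquad\|(H_\e-\la_0)w^i\|_*=o(\tau_i),\qquad
\q_\e(w^i,w^j)=\tau_i\tau_j(\cQ_{ij}+o(1)).
\end{equation}
This suffices. By \eqref{proj}, the functions $\Pi_\e w^i$ form a basis of the range of $\Pi_\e$ with Gram matrix $I+o(1)$, and they also satisfy the last relation in \eqref{goal}. By the min-max principle, a congruence by a matrix $I+o(1)$ multiplies each eigenvalue of a Hermitian matrix by $1+o(1)$.

\smallskip\noindent\textbf{Step 1: $\nu_i>0$.} We omit the index. Let $\tilde u=(1-\eta_\e)u\in\cH_\e$. From \eqref{lead} and \eqref{Taylor},
\begin{equation}\label{cut}
\q_\e(\tilde u,\varphi)=-\e^\nu\int_{\Sigma\times\C}\big(F_h+o(1)\big)\,\overline{\hat\varphi}\qquad(\varphi\in\cH_\e),
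\end{equation}
where $o(1)$ is uniform and supported in $1\le|\zeta|\le2$.

Fix $\Phi\in C_c^\infty((\Sigma\times\C)\setminus S)$ and put $\check\Phi(y,z)=\Phi(y,z/\e)$. By (A1), $\check\Phi\in\cH_\e$ for small $\e$. The function $\check\Phi$ and its covariant $y$-derivatives are $O(\e)$ in $L^2$, and $\|\check\Phi\|_\e\to\|\Phi\|_\cD$. We claim that
\begin{equation}\label{claim}
\limsup_{\e\to0^+}\sup_{\|\varphi\|_\e\le1}\Big|\q_\e(\check\Phi,\varphi)-\int F_h\overline{\hat\varphi}\Big|\le C\|\Phi-W_h\|_\cD .
\end{equation}
Let $\|\varphi_\e\|_\e\le1$. By \eqref{H2} and (A1), along a subsequence $\hat\varphi_\e\rightharpoonup\psi$ and $\nabla'_\e\hat\varphi_\e\rightharpoonup\nabla'\psi$ in $L^2_{\rm loc}$ off $S$, with $\psi\in\cD$ and $\|\psi\|_\cD\le C$. The metric is a product up to $O(r)$, so the expression inside the absolute value tends to
\[
\int\nabla'\Phi\cdot\overline{\nabla'\psi}-\int F_h\bar\psi=(\Phi-W_h,\psi)_\cD .
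\]
This proves \eqref{claim}.

By density and a diagonal argument, we can choose $\Phi=\Phi_\e\to W_h$ in $\cD$ so slowly that three properties hold: the supremum in \eqref{claim} tends to $0$, the norm $\|\check\Phi_\e\|_\e$ stays bounded, and $\|(\nabla'_\e-\nabla')\Phi_\e\|_{L^2}+\|\check\Phi_\e\|_{L^2}\to0$. Put $w=\tilde u+\e^\nu\check\Phi_\e$. By \eqref{cut} and \eqref{H2}, the first two conditions in \eqref{goal} hold. Moreover
\begin{equation}\label{blow}
\e^{-\nu}\hat w\to U_h,\qquad\e^{-\nu}\nabla'_\e\hat w\to\nabla'U_h\qquad\text{in }L^2(\Sigma\times D_L)\text{ for every }L.
\end{equation}

\smallskip\noindent\textbf{Step 2: $\nu_i=0$.} Now $\rho\in\Z$, and $u$ and $\nabla_{A_0}u$ are bounded near $\Sigma$. Let $\ell=|\log\e|^{-1}$. Let $\phi$ be $0$ in $T_\e$, $\log(r/\e)/\log(R/\e)$ in $T_R\setminus T_\e$, and $1$ elsewhere. Put $w=\phi u$. Testing the equation for $u$ with $\phi\varphi$ gives
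\[
\q_\e(w,\varphi)=\frac1{\log(R/\e)}\int_{T_R\setminus T_\e}\frac1r\big(u\,\overline{\nabla_{A_0,r}\varphi}-\bar\varphi\,\nabla_{A_0,r}u\big).
\]
The volume element is $r\,dr\,d\theta\,dy$ times a smooth function. After an integration by parts in $r$, the integral is therefore bounded by
\[
C\Big(\int_{T_R}\frac{|\varphi|}r+\int_{\partial T_R}|\varphi|+\int_{\Sigma\times\partial D_1}|\hat\varphi|\Big)\le C\|\varphi\|_\e ,
\]
where we used \eqref{H2}, \eqref{H3} and the trace inequality for the modulus. Hence $\|(H_\e-\la_0)w\|_*=O(\ell)=o(\ell^{1/2})$.

\smallskip\noindent\textbf{Step 3: the matrix.} If $\nu_j>0$, the bound on $(H_\e-\la_0)w^i$ gives
\[
\q_\e(w^i,w^j)=\q_\e(w^i,\tilde u^j)+o(\tau_i\tau_j).
\]
If also $\nu_i>0$, this equals $\tau_i\tau_j(\cQ_{ij}+o(1))$ by \eqref{cut}, \eqref{blow} and \eqref{defQ}. If $\nu_i=0$, it is $o(\tau_i\tau_j)$ by \eqref{cut}, because $w^i=O(\ell)$ in $T_{2\e}$.

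Finally, $\q_\e(\phi u,\phi u)=\int|d\phi|^2|u|^2$ for all $u\in E$. For $\nu_i=\nu_j=0$, polarization gives
\[
\q_\e(w^i,w^j)=\int|d\phi|^2u^i\overline{u^j}=\ell\,\cQ_{ij}+O(\ell^2).
\]
This proves \eqref{goal}. The statement on eigenfunctions follows from \eqref{proj}, \eqref{H2} and \eqref{blow}, with $u_\e=\Pi_\e w/\|\Pi_\e w\|_{L^2}$.
\end{proof}

\section{Blow-up analysis to all orders}\label{s6}

From now on the solenoids form a smooth braid. Fix $0<\kappa<\min_j\dist(\rho^j,\Z)$.

\subsection{The outer and inner problems}

For $\rho\notin\Z$, let $\mathcal O$ be the space of functions $v\in C^\infty(\Omega\setminus\Sigma)$ that have an expansion at $\Sigma$ and satisfy $(1-\eta_R)v\in H_0^1(\Omega)$.

\begin{lemma}\label{outer}
Let $\rho\notin\Z$ and $f\in\mathcal O$. Prescribe smooth coefficients, all but finitely many zero, for the harmonic monomials of negative degree. Then there are $v\in\mathcal O$ with these coefficients and $e\in E$ such that $(H_0-\la_0)v=f+e$ in $\Omega\setminus\Sigma$. They can be chosen linearly in the data.
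\end{lemma}

\begin{proof}
By \eqref{Taylor} and \eqref{mono}, we can solve $(H_0-\la_0)v=f$ in formal series, by increasing degree, with the prescribed coefficients and with all other harmonic coefficients zero. Let $v'$ be $\eta_R$ times the sum of the terms of degree less than $3$. Then $f'=f-(H_0-\la_0)v'$ belongs to $\mathcal O$ and has only positive degrees.

Let $-e$ be the projection of $f'$ onto $E$, and let $v''\in\cH_0\cap E^\perp$ solve $(H_0-\la_0)v''=f'+e$. By Lemma \ref{reg}, $v''\in\mathcal O$ and its degrees are positive. Take $v=v'+v''$.
\end{proof}

Near a sheet of $S$ we use the coordinates $y$ and $w=\zeta-a^j(y)$, and a smooth local gauge in which $\cA=\rho^jd\arg w$. The notation $O_*(|w|^\gamma)$ refers to these coordinates. Each covariant derivative in the variables $(y,\zeta)$ lowers $\gamma$ by at most one.

For $\rho\notin\Z$, let $\mathcal I^\gamma$ be the space of smooth functions on $(\Sigma\times\C)\setminus S$ that are $O_*(|w|^\gamma)$ at the poles and have an expansion at infinity. Written in the variable $\zeta$, each $P_j$ maps $\mathcal I^\kappa$ into $\mathcal I^{\kappa-2}$.

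\begin{lemma}\label{inner}
\begin{enumerate}
\item[(i)] Let $\rho\in\R$. Let $F$ be smooth off $S$, $O_*(|w|^{\kappa-2})$ at the poles and $O_*(|\zeta|^{-3})$ at infinity. Then the solution $W(y,\cdot)\in\cD_y$ of $-\Delta_\cA W=F$ is smooth off $S$, is $O_*(|w|^\kappa)$ at the poles, and is $O_*(|\zeta|^\delta)$ at infinity for every $\delta>0$.
\item[(ii)] Let $\rho\notin\Z$ and $F\in\mathcal I^{\kappa-2}$. Prescribe smooth coefficients, all but finitely many zero, for the harmonic monomials of positive degree. Then there is a unique $U\in\mathcal I^\kappa$ with these coefficients such that $-\Delta_\cA U=F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $y$ near $y_0$, choose diffeomorphisms of $\C$, smooth in $y$, that equal the identity off $D_1$ and the translation by $a^j(y)-a^j(y_0)$ near $a^j(y_0)$. The pull-back of $\cA$ is closed. So it differs from the restriction of $\cA$ to the fibre over $y_0$ by some $d\psi$, where $\psi$ is smooth across the poles and vanishes for $|\zeta|\ge1$.

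After this change of variables and gauge, we have a family of coercive problems in the fixed space $\cD_{y_0}$. By \eqref{H3} and \eqref{H4}, the forms and the right-hand sides are smooth in $y$. Hence all $\partial_y^\gamma W$ are locally bounded in $\cD_{y_0}$, and $W$ is smooth off $S$.

Near the poles and near infinity the operator does not depend on $y$. There \eqref{H3}, \eqref{H4} and rescaled interior estimates give $W=O_*(1)$ and $W=O_*(|\zeta|^\delta)$, respectively. At a pole no harmonic degree lies in $[0,\kappa]$, so Lemma \ref{K} gives $W=O_*(|w|^\kappa)$.

(ii) Using \eqref{mono}, subtract $1-\eta$ times a finite sum of monomial terms. This reduces the problem to zero prescribed coefficients and $F=O_*(|\zeta|^{-3})$. Take $W$ from (i). By \eqref{mono} and Lemma \ref{K}, it has an expansion at infinity, with negative degrees. The difference of two solutions is a harmonic element of $\cD_y$, hence zero.
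\end{proof}

For $F=0$ and a prescribed harmonic part $h$, the solution in (ii) is $U_h$. The next lemma is an asymptotic version of Rellich's theorem on Hermitian families.

\begin{lemma}\label{alg}
Let $\Gamma$ be a subgroup of $\R$. Let $\sum_sM_st^s$ be a formal series of $m\times m$ matrices, with exponents in $\Gamma\cap[0,\infty)$, finitely many below any bound. Let $\mathsf H_t$ be self-adjoint operators on $m$-dimensional Hilbert spaces. Suppose that for every $L$ there are bases with Gram matrix $I+o(1)$ in which $\mathsf H_t$ has the matrix $\sum_{s<L}M_st^s+O(t^L)$ as $t\to0^+$. Then each ordered eigenvalue of $\mathsf H_t$ has an asymptotic expansion with real coefficients and exponents in $\Gamma$, finitely many below any bound.
\end{lemma}

\begin{proof}
The complex formal series with real exponents, finitely many below any bound, form an algebraically closed field \cite{Ma}. Let $\xi_1,\dots,\xi_m$ be the eigenvalues of $\sum M_st^s$ in this field. Their exponents are nonnegative.

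Truncate them at order $L$. The monic polynomial with the truncated roots differs from the characteristic polynomial of $\mathsf H_t$ by $O(t^L)$ in each coefficient. So the roots of the two polynomials can be paired with errors $O(t^{L/m})$. Since $L$ is arbitrary, the $\xi_i$ are real, and in lexicographic order they are the expansions of the ordered eigenvalues.

Suppose that $s$ is the first exponent of some $\xi_i$ outside $\Gamma$, and let $\mu(t)$ be the sum of the preceding terms. Each singular value of $\mathsf H_t-\mu(t)$ is either $O(t^\infty)$ or comparable with a power of $t$. Let $s_1\le s_2\le\cdots$ be the exponents of these powers; one of them is $s$. The product of the $l$ largest singular values is comparable with the largest $l\times l$ minor in any of the given bases. Taking $L$ large, we find $s_1+\dots+s_l\in\Gamma$ for each $l$. Thus $s\in\Gamma$, a contradiction.
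\end{proof}

\subsection{Non-integer total circulation}\label{s62}

\begin{proof}[Proof of Theorem \ref{T2}{\rm(i)}]
Let $\bu_0$ be a row vector formed by an orthonormal basis of $E$, and let $\cJ'=\cJ+\{\nu_*,1-\nu_*\}$. We look for formal solutions of $(H_\e-\la_0)\bu=\bu\sum_{s>0}M_s\e^s$, with $m\times m$ matrices $M_s$, in the two forms
\[
\sum_{s\in\cJ}\e^s\bu_s(x),\quad\bu_s\in\mathcal O^m,\qquad\text{and}\qquad
\sum_{t\in\cJ'}\e^t\bU_t(y,z/\e),\quad\bU_t\in(\mathcal I^\kappa)^m .
\]
We set $M_0=0$, $\bu_s=0$ and $M_s=0$ for $s\notin\cJ$, and $\bU_t=0$ for $t\notin\cJ'$. By \eqref{Taylor}, the equations are
\begin{align}
(H_0-\la_0)\bu_s&=\sum_{s'>0}\bu_{s-s'}M_{s'},\label{eqo}\\
-\Delta_\cA\bU_t&=-\sum_{j\ge1}P_j\bU_{t-j}+\la_0\bU_{t-2}+\sum_{s'>0}\bU_{t-2-s'}M_{s'} .\label{eqi}
\end{align}
The matching condition is
\begin{equation}\label{match}
Z_{p,q}\text{ has the same coefficient in $\bu_s$ and in $\bU_{s+p+q}$.}
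\end{equation}

\smallskip\noindent\textbf{Step 1: the recursion.} We proceed by increasing index in $\cJ\cup\cJ'$.

For $s\in\cJ\setminus\{0\}$, apply Lemma \ref{outer} to \eqref{eqo}, with $\bu_0M_s$ in the role of $e$. The coefficient of each harmonic monomial of degree $-\delta<0$ is taken from $\bU_{s-\delta}$. This defines $\bu_s$ and $M_s$.

For $t\in\cJ'$, apply Lemma \ref{inner}(ii) to \eqref{eqi}. The coefficient of each harmonic monomial of degree $\delta>0$ is taken from $\bu_{t-\delta}$. This defines $\bU_t$.

Only terms of smaller index are used. The positive harmonic degrees $\delta$ lie in $\N+\{\nu_*,1-\nu_*\}$, so $\cJ+\delta\subset\cJ'$ and $\cJ'+\delta\subset\cJ$. It follows that \eqref{eqo} and \eqref{eqi} hold for all real indices, and so does \eqref{match} for harmonic monomials.

\smallskip\noindent\textbf{Step 2: all coefficients match.} Let $c_{s,p,q}$ be either of the two coefficients in \eqref{match}, and put $\xi_s=\sum c_{s,p,q}Z_{p,q}$. For $pq\ne0$, both \eqref{eqo} and \eqref{eqi} state that $4pq\,c_{s,p,q}$ is the coefficient of $Z_{p-1,q-1}$ in
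\[
\sum_{j\ge1}P_j\xi_s-\la_0\xi_s-\sum_{s'>0}\xi_{s-s'}M_{s'} .
\]
This involves only triples $(\tilde s,\tilde p,\tilde q)$ with $\tilde s\le s$ and $\tilde s+\tilde p+\tilde q\le s+p+q-1$.

Fix $s_0$. For $s\le s_0$, both families of coefficients vanish when $s+p+q$ is sufficiently negative. Induction on $s+p+q$, in steps of length one, proves \eqref{match}. In particular, a nonzero coefficient has $s\ge0$ and $s+p+q>0$. Hence $\bu_s=O_*(r^{-s})$ at $\Sigma$ and $\bU_t=O_*(|\zeta|^t)$ at infinity.

\smallskip\noindent\textbf{Step 3: the remainder.} For $K>2$ put
\[
\bw=\eta_{\sqrt\e}\sum_{t\le K}\e^t\bU_t(y,z/\e)+(1-\eta_{\sqrt\e})\sum_{s\le K}\e^s\bu_s,\qquad M^K=\sum_{s\le K}\e^sM_s .
\]
Then $\bw\in\cH_\e^m$ and $\bw\to\bu_0$ in $L^2$. We estimate $(H_\e-\la_0)\bw-\bw M^K$ in three parts.

Where $r\ge\sqrt\e$, the outer sum leaves the terms $\e^{s+s'}\bu_sM_{s'}$ with $s+s'>K$. Their $L^2$ norm there is $O(\e^{s/2+s'})=O(\e^{K/2})$.

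Where $r\le2\sqrt\e$, apply \eqref{Taylor} to $\e^t\bU_t$, with $J$ the least integer greater than $K-t$. By \eqref{eqi}, the inner sum leaves an error
\[
O\big((r+\e)^{K-2}\sd^{\kappa-2}\big)=O\big(\e^{K/2-1}\sd^{\kappa-2}\big).
\]
By \eqref{H4}, this is $O(\e^{K/2-1})$ in $\cH_\e^*$.

Where $\sqrt\e\le r\le2\sqrt\e$, both sums equal
\[
\sum_{s\le K,\ s+p+q\le K}\e^sc_{s,p,q}Z_{p,q}(z)+O_*(\e^{K/2}).
\]
Indeed, the remainders are $\e^sO_*(r^{K-s})$ and $\e^tO_*(|\zeta|^{t-K})$. So the commutator with the cut-off contributes $O(\e^{K/2-1})$.

Altogether,
\[
\|(H_\e-\la_0)\bw-\bw M^K\|_*=O(\e^{K/2-1}).
\]
Since $M^K\to0$, \eqref{proj} shows that $\Pi_\e\bw$ is a basis of the range of $\Pi_\e$ with Gram matrix $I+o(1)$. Applying $\Pi_\e$ to the last estimate, we see that $H_\e-\la_0$ has the matrix $M^K+O(\e^{K/2-1})$ in this basis. Lemma \ref{alg}, with $\Gamma=\Z+2\rho\Z$, gives the expansions. If $m=1$, then $c_s=M_s$, and $c_s=0$ for $s<2\nu$ by \eqref{simple}.
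\end{proof}

We will use Green's formula for $u\in E$ and $v\in\mathcal O$:
\begin{equation}\label{Green}
\int_{\Omega\setminus T_\delta}\bar u\,(H_0-\la_0)v=\int_{\partial T_\delta}\big(\bar u\,\nabla_{A_0,r}v-v\,\overline{\nabla_{A_0,r}u}\big).
\end{equation}

\begin{proof}[Proof of Corollary \ref{C}]
Part (i) follows from \eqref{simple} and Proposition \ref{P}.

In case (ii) we have $\sigma=\nu<\frac12$. In the multivalued notation of Section \ref{s4},
\[
U_{Z_{\nu,0}}=\prod_j(\zeta-a^j)^{\alpha_j}=\zeta^\nu-\Big(\sum_j\alpha_ja^j\Big)\zeta^{\nu-1}+\cdots .
\]
This function contains no term $Z_{\nu,0}^*$. Induction in the recursion then shows that $u_s=0$ and $M_s=0$ for $0<s<1$, and that the only possibly nonzero $U_t$ with $t<1$ are $U_\nu=U_{\beta Z_{\nu,0}}$ and $U_{1-\nu}=U_{\beta'Z_{0,1-\nu}}$. Hence
\[
(H_0-\la_0)u_1=M_1u_0,\qquad u_1=bZ_{0,1-\nu}^*+b'Z_{\nu,0}^*+O_*(r^\nu),
\]
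where $b$ comes from $U_\nu$ and $b'$ from $U_{1-\nu}$.

Let $\delta\to0$ in \eqref{Green}. The only term of negative order pairs two different angular modes, so its integral is $O(\delta^{2\nu})$. By \eqref{coef},
\[
M_1=-4\pi\int_\Sigma\big((1-\nu)b\,\overline{\beta'}+\nu b'\bar\beta\big)\,dy
=2\operatorname{Re}\int_\Sigma Q_y(\beta Z_{\nu,0},\beta'Z_{0,1-\nu})\,dy .
\]
Since $b=-\beta\sum_j\alpha_ja^j$, this is the stated formula.
\end{proof}

\subsection{Integer total circulation}

\begin{proof}[Proof of Theorem \ref{T2}{\rm(ii)}]
Put $\ell=|\log\e|^{-1}$. We omit the factor $e^{i\rho\theta}$ from all asymptotic formulas.

\smallskip\noindent\textbf{Step 1: the two model problems.} By Lemmas \ref{inner}(i) and \ref{K}, a finite energy solution with compactly supported right-hand side is a smooth function of $y$ plus $O_*(|\zeta|^{-1/2})$ at infinity. Correcting $(1-\eta)\log|\zeta|$ by such a solution, we obtain $G$ with
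\[
\Delta_\cA G=0,\qquad G=O_*(|w|^\kappa)\text{ at the poles},\qquad G=\log|\zeta|+c_G(y)+O_*(|\zeta|^{-1/2}).
\]

Let $\mathcal O_0$ be defined as $\mathcal O$, but with the behaviour $v=b\log r+c+O_*(r^{1/2})$ at $\Sigma$, where $b,c\in C^\infty(\Sigma)$. Given $f\in\mathcal O_0$ and $b$, there are $v\in\mathcal O_0$ with this $b$ and $e\in E$ such that $(H_0-\la_0)v=f+e$.

To see this, write $v=\eta_Rb\log r+v'$. The equation for $v'$ has a right-hand side $O_*(r^{-5/4})$, which lies in $\cH_0^*$ by \eqref{H3}. It has a solution $v'\in\cH_0$ for a suitable $e$. Lemma \ref{reg} gives $v'=O_*(r^{-1/4})$, so $\Delta_\rho v'=O_*(r^{-5/4})$. Lemma \ref{K} then gives $v'=c+O_*(r^{3/4})$, because a logarithmic term has infinite energy. Moreover, as in \eqref{Green},
\begin{equation}\label{Glog}
\int_\Omega(f+e)\bar u=2\pi\int_\Sigma b\,\bar u\,dy\qquad(u\in E).
\end{equation}

\smallskip\noindent\textbf{Step 2: $\nu=0$.} Let $\bv_0=\bu_0$, $b_0=0$ and $c_0=\bu_0|_\Sigma$. For $j\ge1$ use Step 1 to define $\bv_j=b_j\log r+c_j+O_*(r^{1/2})$ and $M_j$ by
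\begin{equation}\label{reclog}
b_j=c_{j-1}-c_Gb_{j-1},\qquad(H_0-\la_0)\bv_j=\sum_{i=1}^j\bv_{j-i}M_i .
\end{equation}
Put
\[
\bw=\eta_{\sqrt\e}\,G(y,z/\e)\sum_{j=1}^K\ell^jb_j+(1-\eta_{\sqrt\e})\sum_{j=0}^K\ell^j\bv_j .
\]
Since $\log|\zeta|=\log r+1/\ell$, the outer and inner expressions differ by $\ell^Kb_{K+1}+O_*(\e^{1/4})$ where $\sqrt\e\le r\le2\sqrt\e$. Radial integration shows that the mean of $|\varphi|$ over this region is at most $C\ell^{-1/2}\|\varphi\|_\e$. So the commutator with the cut-off is $O(\ell^{K-1})$ in $\cH_\e^*$.

The inner expression leaves an error $O((r+\e)^{-1}\sd^{\kappa-2})$ in $T_{2\sqrt\e}$, which is $O(\e^{1/4})$ in $\cH_\e^*$ by \eqref{H3} and \eqref{H4}. The outer expression leaves $O(\ell^{K+1})$ in $L^2$. Thus
\[
\Big\|(H_\e-\la_0)\bw-\bw\sum_{j=1}^K\ell^jM_j\Big\|_*=O(\ell^{K-1}).
\]
We conclude as in Section \ref{s62}, using Lemma \ref{alg} with $t=\ell$ and $\Gamma=\Z$.

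\smallskip\noindent\textbf{Step 3: $\nu\ge1$.} Let $\mathbf h=(h^1,\dots,h^m)$ now denote the part of degree $\nu$ of $\bu_0$; some entries may vanish. Define $c_0$ by $W_{\mathbf h}=-c_0+O_*(|\zeta|^{-1/2})$, and let $b_0=0$. For $j\ge1$ define $b_j$ as in \eqref{reclog}, and solve $(H_0-\la_0)\bv_j=0$ with $\bv_j=b_j\log r+c_j+O_*(r^{1/2})$. This is possible because all elements of $E$ vanish on $\Sigma$, so that \eqref{Glog} forces $e=0$. Put
\[
\mathbf Y=\eta_{\sqrt\e}\Big(W_{\mathbf h}+G\sum_{j=1}^K\ell^jb_j\Big)(y,z/\e)+(1-\eta_{\sqrt\e})\sum_{j=1}^K\ell^j\bv_j,\qquad
\bw=(1-\eta_\e)\bu_0+\e^\nu\mathbf Y .
\]
The two expressions in $\mathbf Y$ again differ by $\ell^Kb_{K+1}+O_*(\e^{1/4})$ in the transition region. The estimates of Step 2 give
\[
\|\mathbf Y\|_\e=O(1),\qquad\|(H_\e-\la_0)\mathbf Y-\e^{-2}F_{\mathbf h}(y,z/\e)\|_*=O(\ell^{K-1}).
\]
Formula \eqref{cut} holds here with $O(\e)$ in place of $o(1)$. Hence $\|(H_\e-\la_0)\bw\|_*=O(\e^\nu\ell^{K-1})$, and, as in Step 3 of Section \ref{s5},
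\[
\e^{-2\nu}\q_\e(w^i,w^l)=-\int_{\Sigma\times\C}\Big(U_{h^i}+G\sum_{j=1}^K\ell^jb_j^i\Big)\overline{F_{h^l}}+O(\ell^{K-1}).
\]
By \eqref{proj}, the same formula holds for $\Pi_\e\bw$, whose Gram matrix is $I+O(\e)$. Lemma \ref{alg}, applied to $\e^{-2\nu}(H_\e-\la_0)$ on the range of $\Pi_\e$, completes the proof.
\end{proof}

\subsection{A divergent expansion}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\Sigma=\{0\}\times(\R/2\pi\Z)^{N-2}$ and $A_0=\rho\,d\theta$. Fix an irrational $\omega\in(0,\frac12)$ and take
\[
\rho^1=\rho^2=-\tfrac{1+\omega}2,\qquad a^1=0,\qquad a^2(y)=\tfrac12e^{i\sin y_1}.
\]
Then $\nu_*=\omega$ and $\sigma=1+\omega$.

Let $j_{\delta,l}$ be the $l$-th positive zero of the Bessel function $J_\delta$, and let $\la_0=(j_{1+\omega,1}/10)^2<1$. Eigenfunctions with a nonzero frequency in $y$ have eigenvalue greater than $1$. The zeros increase with the order, and $j_{1+\omega,1}<j_{\omega,2}$. So $\la_0$ is simple, and its eigenfunction $u_0$ is a multiple of $J_{1+\omega}(\sqrt{\la_0}\,r)$. The only harmonic term in the expansion of $u_0$ is $h=\beta Z_{1+\omega,0}$, with a constant $\beta\ne0$.

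Put $Z=Z_{\omega,0}=r^\omega e^{-i\theta}$. The space $\mathcal B$ of Section \ref{s4} has dimension one, and $|a^2-a^1|$ is constant. By \eqref{gram} and \eqref{res}, $q=Q_y(Z,Z)$ is a positive constant, and
\[
b_1:=-\frac{Q_y(h,Z)}{4\pi\omega}
\]
is a nonzero constant multiple of $e^{i\sin y_1}$.

The construction in Lemma \ref{outer} now preserves angular modes. For $f=0$ and the single prescribed term $b\,Z^*$, it gives $e=0$ and a solution in the mode $e^{-i\theta}$. Let $\Lambda b$ be the coefficient of $Z$ in this solution. Separation of variables shows that $\Lambda$ is a real Fourier multiplier. For $\xi\ne0$ its symbol is
\[
\Lambda(\xi)=-\frac{\Gamma(1-\omega)}{\Gamma(1+\omega)}\Big(\frac\varkappa2\Big)^{2\omega}\frac{I_{-\omega}(10\varkappa)}{I_\omega(10\varkappa)},\qquad\varkappa=\sqrt{|\xi|^2-\la_0},
\]
where $I_{\pm\omega}$ are modified Bessel functions. Hence $|\Lambda(\xi)|\to\infty$ as $|\xi|\to\infty$.

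Call $i$ the \emph{level} of a number $i+j\omega$ with $i,j\in\Z$; it is well defined because $\omega$ is irrational. All indices in $\cJ\cup\cJ'$ and all positive harmonic degrees have nonnegative level. The only positive harmonic degree of level $0$ is $\omega$. We follow the recursion of Section \ref{s62} level by level.

\smallskip\noindent\emph{Level $0$.} Since $u_0$ does not contain $Z$, induction shows that all $U_t$, $u_s$ and $M_s$ of level $0$ vanish, except for $u_0$.

\smallskip\noindent\emph{Level $1$.} The right-hand side of \eqref{eqi} vanishes. In \eqref{eqo} we have $f=0$, and only the coefficient of $Z^*$ can be prescribed to be nonzero. So $M_s=0$. By induction and \eqref{coef}, $U_{1-\omega}=0$, $u_1=0$ and $U_{1+\omega}=U_h$. For $j\ge1$, the function $u_{1+2j\omega}$ has the harmonic part $b_jZ^*+(\Lambda b_j)Z$, and
\[
U_{1+(2j+1)\omega}=U_{(\Lambda b_j)Z},\qquad b_{j+1}=-\frac q{4\pi\omega}\,\Lambda b_j .
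\]

\smallskip\noindent\emph{Level $2$.} For $s=2+(2j+2)\omega$ with $j\ge1$, equation \eqref{eqo} reads $(H_0-\la_0)u_s=M_su_0$. Only the radial part of $u_s$ contributes to \eqref{Green}. Its monomials have degrees in $\pm(1+\omega)+2\N$, so only the coefficient of $Z_{1+\omega,0}^*$ survives as $\delta\to0$. This coefficient comes from $U_{1+(2j+1)\omega}$. By \eqref{coef},
\[
M_s=\int_\Sigma Q_y\big((\Lambda b_j)Z,h\big)\,dy=-4\pi\omega\Big(-\frac q{4\pi\omega}\Big)^{j-1}(\Lambda^jb_1,b_1)_{L^2(\Sigma)} .
\]

The function $e^{i\sin y_1}$ has infinitely many nonzero Fourier coefficients. Therefore $(\Lambda^jb_1,b_1)^{1/j}\to\infty$ along even $j$. The terms $M_s\e^s$ are thus unbounded for every $\e>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} L. Abatangelo, V. Felli, \emph{Sharp asymptotic estimates for eigenvalues of Aharonov--Bohm operators with varying poles}, Calc. Var. Partial Differential Equations 54 (2015).

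\bibitem{AF2} L. Abatangelo, V. Felli, \emph{Bifurcation of double eigenvalues for Aharonov--Bohm operators with a moving pole}, arXiv:2410.23917.

\bibitem{AFHL} L. Abatangelo, V. Felli, L. Hillairet, C. L\'ena, \emph{Spectral stability under removal of small capacity sets and applications to Aharonov--Bohm operators}, J. Spectr. Theory 9 (2019).

\bibitem{AFL} L. Abatangelo, V. Felli, C. L\'ena, \emph{On Aharonov--Bohm operators with two colliding poles}, Adv. Nonlinear Stud. 17 (2017).

\bibitem{AFNN} L. Abatangelo, V. Felli, B. Noris, M. Nys, \emph{Estimates for eigenvalues of Aharonov--Bohm operators with varying poles and non-half-integer circulation}, Anal. PDE 11 (2018).

\bibitem{ALM} L. Abatangelo, C. L\'ena, P. Musolino, \emph{Ramification of multiple eigenvalues for the Dirichlet--Laplacian in perforated domains}, J. Funct. Anal. 283 (2022).

\bibitem{AC} Y. Aharonov, A. Casher, \emph{Ground state of a spin-$1/2$ charged particle in a two-dimensional magnetic field}, Phys. Rev. A 19 (1979).

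\bibitem{BNNT} V. Bonnaillie-No\"el, B. Noris, M. Nys, S. Terracini, \emph{On the eigenvalues of Aharonov--Bohm operators with varying poles}, Anal. PDE 7 (2014).

\bibitem{CF} I. Chavel, E. A. Feldman, \emph{Spectra of manifolds less a small domain}, Duke Math. J. 56 (1988).

\bibitem{CDY} T. J. Christiansen, K. Datchev, M. Yang, \emph{Low energy resolvent asymptotics of the multipole Aharonov--Bohm Hamiltonian}, arXiv:2408.03233.

\bibitem{CDD} M. Costabel, M. Dauge, R. Duduchava, \emph{Asymptotics without logarithmic terms for crack problems}, Comm. Partial Differential Equations 28 (2003).

\bibitem{Do} S. Donaldson, \emph{Deformations of multivalued harmonic functions}, Q. J. Math. 72 (2021).

\bibitem{FFT} V. Felli, A. Ferrero, S. Terracini, \emph{Asymptotic behavior of solutions to Schr\"odinger equations near an isolated singularity of the electromagnetic potential}, J. Eur. Math. Soc. 13 (2011).

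\bibitem{FNOS} V. Felli, B. Noris, R. Ognibene, G. Siclari, \emph{Quantitative spectral stability for Aharonov--Bohm operators with many coalescing poles}, J. Eur. Math. Soc., doi:10.4171/JEMS/1632.

\bibitem{FNS} V. Felli, B. Noris, G. Siclari, \emph{On Aharonov--Bohm operators with multiple colliding poles of any circulation}, arXiv:2406.09942.

\bibitem{Il} A. M. Il'in, \emph{Matching of asymptotic expansions of solutions of boundary value problems}, Amer. Math. Soc., 1992.

\bibitem{Ko} V. A. Kondrat'ev, \emph{Boundary value problems for elliptic equations in domains with conical or angular points}, Trudy Moskov. Mat. Obshch. 16 (1967).

\bibitem{LW} A. Laptev, T. Weidl, \emph{Hardy inequalities for magnetic Dirichlet forms}, Oper. Theory Adv. Appl. 108 (1999).

\bibitem{Le} C. L\'ena, \emph{Eigenvalues variations for Aharonov--Bohm operators}, J. Math. Phys. 56 (2015).

\bibitem{Ma} T. Markwig, \emph{A field of generalised Puiseux series for tropical geometry}, arXiv:0709.3784.

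\bibitem{MNP} V. Maz'ya, S. Nazarov, B. Plamenevskij, \emph{Asymptotic theory of elliptic boundary value problems in singularly perturbed domains}, Birkh\"auser, 2000.

\bibitem{Maz} R. Mazzeo, \emph{Elliptic theory of differential edge operators I}, Comm. Partial Differential Equations 16 (1991).

\bibitem{PSS} F. Portmann, J. Sok, J. P. Solovej, \emph{Analysis of zero modes for Dirac operators with magnetic links}, arXiv:1705.02959.

\bibitem{SV} G. Siclari, S. Vita, \emph{Local regularity for anisotropic magnetic operators with general codimension singularities}, arXiv:2604.24314.

\end{thebibliography}

\end{document}
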